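# An elementary proof of the multiplier dichotomy for meromorphic families of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre, building on work with Rivera-Letelier, proved that in a meromorphic family of rational maps either all multipliers are uniformly bounded, or almost all of them blow up at a definite rate. We give a short proof that uses no Berkovich spaces, equilibrium measures, Lyapunov exponents or Pesin theory. We count the inverse branches that send one small disc into itself, and apply the classical renewal theorem.

## 1. Introduction

A *meromorphic family* of degree $d\ge2$ is a family $f_t=P_t/Q_t$ whose coefficients are holomorphic in $|t|<1$, with $\deg f_t=d$ for $t\neq0$. We write $(f^n)'(z)$ for the multiplier of $f^n$ at a fixed point $z$, including $z=\infty$.

**Theorem A** (Favre [Fav, Theorem 1]). *For every meromorphic family, exactly one of the following holds.*

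1. *There is $C>0$ such that $|(f_t^n)'(z)|^{1/n}\le C$ whenever $n\ge1$, $0<|t|\le\frac12$ and $f_t^n(z)=z$.*
2. *There are $\lambda>0$, constants $C_n>0$ and a sequence $\varepsilon_n\to0$ such that, for all $n\geq 1$ and $0<|t|\le\frac12$,*
$$\frac1{d^n}\,\#\Big\{z\in\mathbb P^1(\mathbb C):\ f_t^n(z)=z,\ \max\{1,|(f_t^n)'(z)|\}^{1/n}\ge C_n|t|^{-\lambda}\Big\}\ge1-\varepsilon_n .$$

Points are counted without multiplicity, and the family need not be degenerating.

In [Fav], the bound $1-\varepsilon$ in (2) is printed for all $\varepsilon>0$ and all $n$. This must be read as $n\ge n_0(\varepsilon)$, which is what is proved there and is equivalent to the statement above. Indeed, $f_t(z)=z^2(z-1)/t$ has a fixed point with multiplier $\sim1/t$, so (1) fails. Its fixed points $0$ and $\infty$ are superattracting, so for small $t$ the proportion in (2) is at most $1-d^{-n}$.

### Previous work

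Favre and Rivera-Letelier [FRL] proved the dichotomy with a positive proportion in (2), and Favre [Fav] obtained proportion one. Following Kiwi, they view the family as a single map over a non-Archimedean field. They then split into cases according to the Lyapunov exponent of its equilibrium measure on the Berkovich line.

* For exponent zero, they use their classification of such maps [FRL, Corollaire D]. It rests on a rigidity theorem and on an analysis of the derivative cocycle. Part of this classification was also obtained by Y. Luo, as explained in [FRL].
* For positive exponent, they use Pesin theory on the natural extension and mixing, following Briend and Duval.

This is the only proof I know of. Gong's extension to sequences [G] and Bottiglione's work on repelling points [Bo] both quote the positive-exponent case as an input.

### What is new

We give a direct and elementary proof of the following statement, previously obtained by combining [FRL] and [Fav]. Theorem A follows quickly from it.

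**Theorem B.** *Let $K$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value with $|k|=1$ for all integers $k\neq0$. Let $f\in K(z)$ have degree $d\ge2$ and a repelling periodic point $p\in\mathbb P^1(K)$. Then there is $\lambda>0$ such that $f^n$ has $(1-o(1))d^n$ distinct fixed points $z$ with $|(f^n)'(z)|>e^{\lambda n}$.*

The idea is as follows. For a suitable disc $B$, a positive proportion of the inverse branches of $f^n$ send $B$ into itself. These branches factor uniquely into primes, so their numbers satisfy a renewal equation. The renewal theorem shows that the proportion tends to $1/m$, where $m$ is the mean length of a prime. Each branch accounts for $m$ periodic points on average, so we obtain almost all periodic points. The law of large numbers then estimates their multipliers.

Only textbook results are quoted in the proof, but several ideas have known sources. Lemma 1 is an elementary form of tameness (compare [Fab]), and Lemma 2 is a variant of Hsia's Montel theorem [H]. The count in Lemma 3 is that of Lyubich [L] and Freire–Lopes–Mañé [FLM]. Prime returns are analogous to the induced maps of Przytycki and Rivera-Letelier [PRL], and Lemma 5 is a Kac-type count. The use of the maximum principle in case (1) is as in [FRL].

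The results of [Fav] on cycles of period at most 3 are separate from Theorem A and are not treated here.

## 2. Two lemmas on discs

In Sections 2–4, $K$, $f$ and $p$ are as in Theorem B. A *disc* is a set $D(a,r)=\{z\in K:|z-a|<r\}$ with $r>0$. It is open and closed, and has diameter $r$. Two discs that meet are nested. A *similarity* is a bijection between discs that multiplies all distances by a constant, its *ratio*. A similarity and its inverse send subdiscs to subdiscs.

The Gauss norms of a rational function $h=\gamma\prod_x(z-x)^{m_x}$ are
$$\|h\|_{c,r}=|\gamma|\prod_x\max(r,|c-x|)^{m_x}.$$
This expression is continuous in $r$. It is unchanged if $c$ is replaced by a point $a$ with $|a-c|\le r$. It equals $|h(c)|$ if $h$ has no zero or pole in $D(c,r)$. We use two standard facts (see [Be, Chapter 3]).

* **(a)** The norm $\|\cdot\|_{c,r}$ is ultrametric. If $h=\sum_{k\in\mathbb Z} b_k(z-c)^k$ on a pole-free annulus $r_1<|z-c|<r_2$, then $\|h\|_{c,r}=\max_k|b_k|r^k$ for $r_1<r<r_2$.
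* **(b)** If $b_1\ne0$ and $|b_k|r^k\le|b_1|r$ for all $k\ge1$, then $\sum_{k\ge0}b_k(z-a)^k$ is a similarity from $D(a,r)$ onto $D(b_0,|b_1|r)$.

Let $b_0$ be the constant term of the expansion of $f$ on a pole-free annulus $r'<|z-c|<r$. Since $|kb_k|=|b_k|$ for $k\neq 0$, fact (a) and continuity in the radius give
$$\|f-b_0\|_{c,r}=r\,\|f'\|_{c,r}.\tag{2.1}$$

**Lemma 1.** *There is a finite set $F\subset\mathbb P^1(K)$ with the following property. If $V$ is a disc disjoint from $F$ and $f(a)\in V$, then $f$ is a similarity from some disc containing $a$ onto $V$.*

*Proof.* Let $Z\subset K$ be the set of zeros and poles of $f'$. It is non-empty because $d\ge2$. For each $c\in Z$, the map $f$ has finitely many Laurent expansions centred at $c$, one for each maximal pole-free annulus. Let $F$ consist of all their constant terms, together with $f(\infty)$.

Let $V$ and $a$ be as in the statement. Then $a$ is neither $\infty$ nor a pole. Also $a\notin Z$, since otherwise $f(a)$ would be one of the constant terms. Let $c$ be a point of $Z$ nearest to $a$, and put $r=|a-c|$ and $R=r|f'(a)|$. The norms $\|\cdot\|_{a,r}$ and $\|\cdot\|_{c,r}$ coincide, and we denote them by $\|\cdot\|$. We have $\|f'\|=|f'(a)|$.

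Applying (2.1) with centre $a$, and then with centre $c$, gives
$$\|f-f(a)\|=R\qquad\text{and}\qquad\|f-v\|=R\quad\text{for some }v\in F.$$
By the first equality, (a) and (b), $f$ is a similarity from $D(a,r)$ onto $D(f(a),R)$. The two equalities together give $|f(a)-v|\le R$. As $V$ contains $f(a)$ but not $v$, we get $V\subset D(f(a),R)$. ∎

Let $S\subset\mathbb P^1(K)$ be the set of points whose forward orbit contains $p$. Then $f^{-1}(S)=S=f(S)$. The set $S$ is infinite. Otherwise $f$ would permute it, so $p$ would be the only preimage of $f(p)$, and hence critical.

**Lemma 2.** *If a disc $B$ meets $S$, then $f^N(B)\supset S$ for all large $N$.*

*Proof.* Since $f(S)=S$, it suffices to find one such $N$. Since $f$ is open, some $f^j(B)$ is a neighbourhood of $p$. Change coordinates so that $p=0$. Let $g$ be an iterate of $f$ fixing $0$, and let $\mu=g'(0)$, so that $|\mu|>1$. By (b), a small disc $\Delta=D(0,r)\subset f^j(B)$ satisfies $g(\Delta)\supset\Delta$. The closed sets $E_k=\mathbb P^1(K)\setminus g^k(\Delta)$ therefore decrease. We must show that one of them misses $S$.

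If $a,b\in E_k$, then $h=(1-g^k/a)/(1-g^k/b)$ has no zero or pole in $\Delta$, where $1/\infty=0$. Since $h'/h$ is a sum of terms $\pm1/(z-x)$ over the zeros and poles $x$ of $h$,
$$|\mu|^k\,|1/a-1/b|=|h'(0)/h(0)|\le 1/r .$$
So the diameter of $E_k$ in the coordinate $1/z$ tends to $0$.

If some $E_k$ is empty, we are done. Otherwise, by completeness, the $E_k$ shrink to a point $\xi$. From $g^{-1}(E_{k+1})\subset E_k$ we get $g^{-1}(\xi)=\{\xi\}$. Thus $\xi$ is a superattracting fixed point of $g$, and all points near $\xi$ converge to it under $g$. No point of $S$ does so, because it lands on a repelling fixed point of $g$. Hence $E_k\cap S=\emptyset$ for large $k$. ∎

## 3. Returns to a disc

An orbit that meets $S$ is finite, so $\bigcup_{j\ge0}f^j(F)$ contains only finitely many points of $S$. Choose $x_0\in S\setminus\{p,\infty\}$ outside this union. Choose $L$ with $\#F\sum_{n\ge L}d^{-n}\le\frac12$. **Fix a disc $B\ni x_0$ that misses $p$ and the sets $f^j(F)$ for $0\le j<L$.**

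Define *$n$-discs* inductively. The only $0$-disc is $B$. An $(n+1)$-disc is a disc that $f$ maps by a similarity onto an $n$-disc.

Thus $f^n$ is a similarity from each $n$-disc onto $B$. Distinct $n$-discs cannot be nested, so they are disjoint, and there are at most $d^n$ of them. Moreover:
$$\text{if } n\ge1,\text{ an $n$-disc that meets $B$ is strictly contained in $B$.}\tag{3.1}$$
Otherwise it would contain $B$. Then $f^{n}(B)\subset B$, so $p\notin f^{kn}(B)$ for all $k$, contradicting Lemma 2.

An $n$-disc $W$ that meets $B$ is called a *return* of *length* $\ell(W)=n$. The length is well defined because, by (3.1), $B$ is not a $k$-disc for any $k\geq1$. Let $a_nd^n$ be the number of returns of length $n$, so that $a_0=1$ and $0\le a_n\le1$.

**Lemma 3.** $\liminf a_n>0$.

*Proof.* Let $v_n$ be the number of $n$-discs. At most $\#F$ of them meet $F$, and none does if $n<L$. By Lemma 1, each of the others is the image of $d$ distinct $(n+1)$-discs. Hence $v_{n+1}\ge dv_n$ for $n<L$, and $v_{n+1}\ge d(v_n-\#F)$ for all $n$. By the choice of $L$, we get $v_n\ge d^n/2$.

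Fix $N$ with $f^N(B)\supset S$. All but at most $N\#F$ of the $n$-discs $V$ miss $\bigcup_{j<N}f^j(F)$. Such a $V$ contains a point of $f^{-n}(x_0)\subset S$, hence a point $f^N(x)$ with $x\in B$. Applying Lemma 1 $N$ times, we pull $V$ back along the orbit of $x$ to an $(n+N)$-disc containing $x$. This is a return, and its image under $f^N$ is $V$. Therefore $a_{n+N}d^{n+N}\ge d^n/2-N\#F$. ∎

For a return $U$, let $\varphi_U:B\to U$ be the inverse of $f^{\ell(U)}|_U$. Define the product of two returns by $UV=\varphi_U(V)$. It is a return of length $\ell(U)+\ell(V)$, and $\varphi_{UV}=\varphi_U\circ\varphi_V$. So the product is associative, with unit $B$. A return of positive length is *prime* if it is not a product of two returns of positive length.

**Lemma 4.** *If two returns $U,W$ meet and $\ell(U)\le\ell(W)$, then $W=UV$ for some return $V$. Every return is an ordered product of primes in exactly one way.*

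*Proof.* Let $k=\ell(U)$, $n=\ell(W)$ and $z\in U\cap W$. The $(n-k)$-disc $V=f^k(W)$ contains $f^k(z)\in B$, so it is a return. The $n$-discs $UV$ and $W$ both contain $z$, so they are equal.

Factorizations exist by induction on the length. By the first assertion, two primes that meet are equal. So the first factor $U$ of $W$ is the unique prime containing $W$. The product of the remaining factors is $f^{\ell(U)}(W)$, and uniqueness follows by induction. ∎

Let $W$ be a return of length $n\ge1$, and let $e^{w(W)}$ be the ratio of $f^n:W\to B$. Then $w(W)>0$ by (3.1), and $w(UV)=w(U)+w(V)$. The contraction $\varphi_W$ of the complete space $B$ has a fixed point $z_W\in W$. It satisfies
$$f^n(z_W)=z_W,\qquad |(f^n)'(z_W)|=e^{w(W)}.$$
All points in the orbit of $z_W$ have the same multiplier. Let $\kappa(W)$ be the length of the first prime factor of $W$.

**Lemma 5.** *For fixed $n\geq1$, the points $f^j(z_W)$ with $\ell(W)=n$ and $0\le j<\kappa(W)$ are pairwise distinct.*

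*Proof.* The map $f$ is injective on the fixed points of $f^n$. So a coincidence reduces to $z_{W'}=f^i(z_W)$ with $0\le i<\kappa(W)$. If $i=0$, then $W$ and $W'$ meet, so they are equal and the coincidence is trivial.

If $i>0$, then $f^{n-i}(W')$ is an $i$-disc containing $z_W$. It is thus a return of length $i<\kappa(W)$ that meets the first prime factor of $W$. By Lemma 4 that factor is not prime, a contradiction. ∎

## 4. Proof of Theorem B

We use the following classical result ([EFP], or [Fe, Chapter XIII]).

**Renewal theorem.** *Let $(\pi_k)_{k\ge1}$ be a probability distribution with finite mean $m$ and $\gcd\{k:\pi_k>0\}=1$. If $a_0=1$ and $a_n=\sum_{k=1}^n\pi_ka_{n-k}$ for $n\geq 1$, then $a_n\to1/m$.*

**Step 1: the number of returns.** Let $\pi_kd^k$ be the number of primes of length $k$. By Lemma 4, exactly $\pi_ka_{n-k}d^n$ returns $W$ have $\ell(W)=n$ and $\kappa(W)=k$. Hence $a_n=\sum_{k=1}^n\pi_ka_{n-k}$ for $n\geq1$. In terms of generating functions,
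$$\frac{1-\sum_k\pi_kx^k}{1-x}=\frac1{(1-x)\sum_na_nx^n}\qquad(0<x<1).$$
By Lemma 3, the right side stays bounded as $x\to1$. This gives first $\sum_k\pi_k=1$, and then $m:=\sum_kk\pi_k<\infty$. The gcd condition holds because $a_n>0$ for all large $n$. Therefore $a_n\to1/m$.

**Step 2: most returns are exponentially small.** Choose primes $U_1,U_2,\dots$ independently at random, giving each prime $U$ probability $d^{-\ell(U)}$. By Step 1, these probabilities sum to $1$. Put $W_s=U_1\cdots U_s$. By the strong law of large numbers, almost surely
$$\frac{w(W_s)}{\ell(W_s)}\longrightarrow\chi:=\frac{\mathbb E\,w(U_1)}m\in(0,\infty].$$

Fix $0<\lambda<\chi$. Call a return $W$ *bad* if $w(W)\le\lambda\ell(W)$, and let $\beta_nd^n$ be the number of bad returns of length $n$.

By Lemma 4, a given return of length $n$ occurs among the $W_s$ with probability $d^{-n}$. At most one return of each length occurs. So $\beta_n$ is the probability that some $W_s$ is bad and has length $n$. Almost surely only finitely many $W_s$ are bad. Hence $\beta_n\to0$.

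**Step 3: counting periodic points.** Let $G_n$ be the number of fixed points of $f^n$ with $|(f^n)'(z)|>e^{\lambda n}$. Fix $J\geq1$, and apply Lemma 5 to the returns of length $n\geq J$ that are not bad and have $\kappa(W)\le J$. This gives
$$\frac{G_n}{d^n}\ \ge\ \sum_{k=1}^Jk\,\pi_ka_{n-k}-J\beta_n\ \xrightarrow[n\to\infty]{}\ \frac1m\sum_{k=1}^Jk\,\pi_k .$$
The last expression tends to $1$ as $J\to\infty$. Since $G_n\le d^n+1$, we conclude that $G_n/d^n\to1$. ∎

## 5. Proof of Theorem A

Let $\mathcal P$ be the field of convergent Puiseux series, that is, of germs at $0$ that are meromorphic in $t^{1/q}$ for some $q$. By the Newton–Puiseux theorem it is algebraically closed. Its completion $K$ for $|x|_K=e^{-\operatorname{ord}_t x}$ is a field as in Theorem B. The family defines a map $f\in\mathcal P(z)$, which has degree $d$ because its resultant is not zero.

For each $n$, the $d^n+1$ fixed points $z_i$ of $f^n$, listed with multiplicity, lie in $\mathbb P^1(\mathcal P)$. Their multipliers $\mu_i$ lie in $\mathcal P$. Evaluating these finitely many series at a small $t\ne0$, with one choice of $t^{1/q}$, gives all the fixed points of $f_t^n$ and their multipliers. Distinct $z_i$ take distinct values for small $t$.

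**Case 1: $f$ has no repelling periodic point.** Fix $n$. Then every $\mu_i(t)$ is bounded as $t\to0$. Let $s_k(t)$ be the sum of the $k$-th powers of the $d^n+1$ multipliers of $f^n_t$. It is holomorphic on $0<|t|<1$ and bounded near $0$, so it extends holomorphically to $0$.

Let $C$ be the maximum of the spherical derivative of $f_t$ at $z$, over $|t|=\frac12$ and $z\in\mathbb P^1(\mathbb C)$. The chain rule and the maximum principle give
$$|s_k(t)|\le(d^n+1)\,C^{nk}\qquad(|t|\le\tfrac12).$$
The largest modulus of a multiplier of $f_t^n$ equals $\limsup_k|s_k(t)|^{1/k}$, so it is at most $C^n$. This is (1).

**Case 2: $f$ has a repelling periodic point.** By Theorem B, there are $(1-o(1))d^n$ distinct $z_i$ with $\operatorname{ord}_t\mu_i<-\lambda n$. Choose $r_n\in(0,\frac12)$ so that, for $0<|t|\le r_n$, these points take distinct values and satisfy $|\mu_i(t)|^{1/n}\ge|t|^{-\lambda}$. Put $C_n=r_n^\lambda<1$. Then (2) holds for $0<|t|\le r_n$.

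For $|t|>r_n$ we have $C_n|t|^{-\lambda}<1$, so every fixed point of $f_t^n$ is counted in (2). There are at least $d^n+1-(2d-2)n$ distinct ones, by the following classical argument (see [M, §10]). A fixed point of $f_t^n$ of multiplicity $\nu+1\geq2$ has $\nu$ immediate parabolic basins. The map $f_t$ permutes all these basins in cycles of length at most $n$. By Fatou's theorem, each cycle contains one of the at most $2d-2$ critical points of $f_t$. So the sum of the $\nu$ is at most $(2d-2)n$. This proves (2).

Finally, (2) gives unbounded multipliers for any $n$ with $\varepsilon_n<1$, so it excludes (1). ∎

**Remark (the value of $\lambda$; not used above).** The proof in [Fav] allows any $\lambda<L(f)/2$, where $L(f)$ is the non-Archimedean Lyapunov exponent. Ours allows any $\lambda<\chi$, and in fact $\chi=L(f)$.

To see this, note that the spherical derivative of $f$ is bounded on $\mathbb P^1(K)$. So the numbers $\frac1n\log^+|(f^n)'(z)|_K$, for $f^n(z)=z$, are uniformly bounded, and $\chi<\infty$. Now repeat Steps 2 and 3, calling $W$ bad when $|w(W)/\ell(W)-\chi|>\delta$. It follows that all but $o(d^n)$ of these numbers lie within $\delta$ of $\chi$, so their average tends to $\chi$. By [GOV, Theorem A] with $r=1$, this average tends to $L(f)$.
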